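\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\ffi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\D}{{\rm D}}
\newcommand{\HH}{{\rm H}}
\newcommand{\na}{\nabla}
\newcommand{\Crit}{{\rm Crit}}
\newcommand{\hc}{\mathring{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Def}{Def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[The sharp range of monotonicity for static potentials]{On the sharp range of monotonicity along\\ the level sets of bounded static potentials}
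\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agostiniani and Mazzieri associated with an $n$-dimensional asymptotically flat static vacuum metric a family of level set integrals $U_p$, and proved that they are monotone for $p\geq 3$. Later work lowered the exponent to $2-1/(n-1)$. We prove that this value is the exact threshold in every dimension $n\geq3$. Below it, we construct asymptotically flat static vacuum metrics with connected boundary for which $U_p$ is not monotone. From the threshold on, monotonicity and rigidity hold without asymptotic flatness. We also show that every asymptotically flat solution has a neighborhood of infinity on which $U_p$ is monotone for all $p>1$.
\end{abstract}

\maketitle

\noindent\textsc{MSC (2020):} 53C21, 83C20, 35B06, 31C12.

\smallskip
\noindent\underline{Keywords}: static metrics, monotonicity formulas, refined Kato inequality, Schwarzschild solution.

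\section{Introduction and statements of the results}

\subsection{Setting of the problem.}
Let $(M,g_0)$ be a connected, complete, noncompact Riemannian manifold of dimension $n\geq3$, with smooth, compact, nonempty boundary. We call $(M,g_0,u)$ a \emph{static solution} if $u\in\mathscr C^\infty(M)$ satisfies
\begin{equation}\label{eq:static}
\left\{
\begin{array}{rcll}
u\,\Ric&=&\D^2u&\text{in }M,\\
\Delta u&=&0&\text{in }M,\\
u&=&u_0&\text{on }\pa M,\\
u&\to&1&\text{at infinity},
\end{array}
\right.
\end{equation}
for a constant $u_0\in[0,1)$. Then $u:M\to[u_0,1)$ is proper, and $|\D u|>0$ on $\pa M$ by the Hopf Lemma. In the interior of $M$ the solution is real analytic~\cite{Chr}. The level sets of $u$ have finite $\mathscr H^{n-1}$-measure, and the critical set $\Crit(u)$ has Hausdorff dimension at most $n-2$~\cite{HS,CNV}. Integrals over a level set are taken over its regular part, and $\HH=\dive(\D u/|\D u|)$ is its mean curvature. By the Divergence Theorem, in the form of~\cite[Appendix]{AM}, there is a constant $m>0$ such that
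\[
\int_{\{u=t\}}|\D u|\,\rmd\sigma=m\,(n-2)\,|\Sph^{n-1}|\qquad\text{for all }t\in[u_0,1).
\]

\begin{definition}\label{def:AF}
As in~\cite{AM}, a static solution is \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to the complement of a ball in $\R^n$ and, in the corresponding coordinates,
\[
(g_0)_{ij}=\delta_{ij}+o_2\big(|x|^{\frac{2-n}2}\big),\qquad u=1-m|x|^{2-n}+o_2\big(|x|^{2-n}\big).
\]
\end{definition}

The model cases are the \emph{generalized Schwarzschild solutions}
\begin{equation}\label{eq:schw}
M=[r_0,+\infty)\times\Sigma,\qquad g_0=\frac{dr\otimes dr}{u^2}+r^2\gamma,\qquad u=\sqrt{1-(a/r)^{n-2}},
\end{equation}
where $r_0\geq a>0$ and $(\Sigma,\gamma)$ is closed and connected, with $\Ric_\gamma=(n-2)\gamma$. Such a solution is asymptotically flat exactly when $(\Sigma,\gamma)$ is the unit sphere, and it is then called a \emph{Schwarzschild solution}.

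\subsection{Statements of the main results.}
For $p\geq1$ and $t\in[u_0,1)$, Agostiniani and Mazzieri~\cite{AM} introduced the quantities
\[
U_p(t)=\Big(\frac{2m}{1-t^2}\Big)^{\frac{(p-1)(n-1)}{n-2}}\int_{\{u=t\}}|\D u|^p\,\rmd\sigma .
\]
They are constant on the solutions~\eqref{eq:schw}, and $U_1$ is always constant. At a regular value $t$ one has, for every $p$,
\begin{equation}\label{eq:derU}
U_p'(t)=-(p-1)\Big(\frac{2m}{1-t^2}\Big)^{\frac{(p-1)(n-1)}{n-2}}\,\cI_p(t),
\end{equation}
where
\[
\cI_p(t)=\int_{\{u=t\}}|\D u|^{p-1}\Big[\HH-2\,\frac{n-1}{n-2}\,\frac{u\,|\D u|}{1-u^2}\Big]\rmd\sigma .
\]
The main theorem of~\cite{AM} says that, on an asymptotically flat solution, $U_p$ is nonincreasing for $p\geq3$, and strictly so unless the solution is Schwarzschild. On a neighborhood of infinity free of critical points, \cite[Theorem 1.2]{AM} gives the same conclusion for
\[
p\;\geq\;p_n:=2-\frac1{n-1}.
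\]
The restriction on the critical points was later removed. Agostiniani, Mazzieri and Oronzio~\cite{AMO} reached the exponent $p_n$ for asymptotically flat sub-static manifolds with $u_0=0$. Cederbaum, Cogo, Leandro and dos Santos~\cite{CCLS} reached it in the asymptotically flat vacuum case, through a divergence identity of Robinson type; see also~\cite{NSIY}.

In these works $p_n$ is the value below which a certain integrand can be negative at a point, and in~\cite{AMO} it is called optimal on the ground that the refined Kato inequality is optimal. This does not decide the sign of the integral, and to our knowledge no static solution was known for which some $U_p$ with $p>1$ fails to be monotone. Our main theorem determines the exact range of $p$.

\begin{theorem}[Sharp Monotonicity-Rigidity Theorem]\label{thm:main}
Let $n\geq3$. Every static solution, asymptotically flat or not, has the following properties.
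\begin{itemize}
\item[(i)] For $p\geq1$, the function $U_p$ is continuous.
\item[(ii)] For $p\geq p_n$, the function $U_p$ is of class $\mathscr C^1$ and $U_p'\leq0$. If $p\geq2$, formula~\eqref{eq:derU} holds also at singular values. If $U_p'(t)=0$ for some $t>0$ and some $p\geq p_n$, then the solution is generalized Schwarzschild.
\item[(iii)] If $u_0=0$ and $p\geq p_n$, then $U_p'(0)=0$ and
\[
U_p''(0)=-\frac{p-1}2\,(2m)^{\frac{(p-1)(n-1)}{n-2}}\int_{\pa M}|\D u|^{p-2}\Big[{\rm R}^{\pa M}-4\,\frac{n-1}{n-2}\,|\D u|^2\Big]\rmd\sigma\leq0,
\]
where ${\rm R}^{\pa M}$ is the scalar curvature of $\pa M$. Equality holds only if the solution is generalized Schwarzschild.
\end{itemize}
The exponent $p_n$ cannot be lowered, even for asymptotically flat solutions.
\begin{itemize}
\item[(iv)] For every $q\in(1,p_n)$ there is an asymptotically flat static solution, with connected boundary and $u_0>0$, such that
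\begin{equation}\label{eq:neg}
\int_{\pa M}|\D u|^{p-1}\,\HH\,\rmd\sigma<0\qquad\text{for all }p\in[1,q].
\end{equation}
For every $p\in(1,q]$ we have $U_p'(u_0)>0$, and $U_p$ is neither nonincreasing nor nondecreasing. If $n\geq4$, the solution can be chosen so that $M$ is diffeomorphic to $\R^n$ minus an open ball and $u$ has no critical points.
\end{itemize}
\end{theorem}

Thus, for $p>1$, \emph{the function $U_p$ is monotone on every static solution if and only if $p\geq p_n$}. The principal new statement is (iv). For $n\geq4$ it shows that the range in~\cite[Theorem 1.2]{AM} is optimal as well. In (i)--(iii) the addition to~\cite{AM,AMO,CCLS} is the removal of asymptotic flatness, for which we adapt arguments of~\cite{AFM,AM2,AMO}.

Our second result shows that close enough to infinity there is no threshold at all.

\begin{theorem}\label{thm:end}
Let $(M,g_0,u)$ be an asymptotically flat static solution which is not Schwarzschild.
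\begin{itemize}
\item[(i)] There is $\bar t<1$ such that $\cI_p(t)>0$ for all $t\in(\bar t,1)$ and all $p\geq1$. In particular, $U_p'<0$ on $(\bar t,1)$ for every $p>1$.
\item[(ii)] Let $n=3$ and $t_0\in[u_0,1)\cap(0,1)$. Suppose that $0<\max|\D u|\leq\Lambda\min|\D u|$ on each level set $\{u=t\}$ with $t\geq t_0$. Then $U_p'<0$ on $[t_0,1)$ for every $p\in(1,3/2)$ such that $(3-2p)\Lambda^{2-p}\leq1$.
\end{itemize}
\end{theorem}

\subsection{Strategy of the proof.}
The idea behind Theorem~\ref{thm:main}-(iv) is a comparison of scales. We join the exterior of the unit ball, through necks of fixed size, to the \emph{inner} boundary of a spherical shell $\{1\leq|x|\leq R\}$. The result is a flat manifold, immersed but not embedded in $\R^n$. Inside the shell its capacitary potential looks like the potential of a point charge. The outer sphere is concave, and it contributes at most
\[
-c\,R^{\,n-2-(p-1)(n-1)}
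\]
to the integral in~\eqref{eq:neg}, while the rest of the boundary contributes a bounded amount. The exponent of $R$ is positive exactly when $p<p_n$.

We then deform the flat manifold into a static solution of small mass. The linearized problem has a cokernel, which can be thought of as the forces and torques on closed hypersurfaces, and we remove it by imposing reflection symmetries. Static solutions near embedded flat exteriors, with prescribed Bartnik data, were constructed in~\cite{And,AH}. Immersed flat regions were used for another purpose in~\cite{AJ}, and our three-dimensional model recalls the two-sheeted metrics of Zipoy~\cite{Zip}.

For Theorem~\ref{thm:end} we replace the pointwise Kato inequality by an integral inequality on each level set. It comes from the Codazzi equation through the argument of De Lellis and Topping~\cite{DT}, which was applied to hypersurfaces in~\cite{Per,CZ}.

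\subsection{Summary.}
Section~\ref{sec:conseq} lists two consequences of the theorems. Section~\ref{sec:conf} sets up the conformal framework, and Section~\ref{sec:int} contains the integral identities. Theorem~\ref{thm:main}-(i)--(iii) and Theorem~\ref{thm:end} are proved in Section~\ref{sec:proofs}. The examples are built in Section~\ref{sec:ex}, with the help of a linear lemma proved in the Appendix.

\subsection{Further directions.}
Two questions are not settled here. For $n=3$ our examples have critical points, and we do not know whether $3/2$ remains the threshold among solutions without critical points; Theorem~\ref{thm:end}-(ii) is a partial result. Also, our examples have $u_0$ close to $1$, and we do not determine the threshold for a prescribed value of $u_0$.

\section{Consequences of the main theorems}\label{sec:conseq}

We first obtain the exact range of the integral inequality of~\cite[Theorem 2.1]{AM}.

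\begin{corollary}
Let $n\geq3$ and $p\geq1$. The inequality
\begin{equation}\label{eq:ineq}
\frac t{1-t^2}\int_{\{u=t\}}\frac{2\,|\D u|^p}{n-2}\,\rmd\sigma\;\leq\;\int_{\{u=t\}}|\D u|^{p-1}\frac{\HH}{n-1}\,\rmd\sigma
\end{equation}
holds on every regular level set of every asymptotically flat static solution if and only if $p\geq p_n$. If $n\geq4$ and $p<p_n$, equality can occur at some $t>0$ on a solution which is not Schwarzschild.
\end{corollary}

\begin{proof}
Inequality~\eqref{eq:ineq} says that $\cI_p(t)\geq0$, so the first claim follows from Theorem~\ref{thm:main}. In the examples with $n\geq4$, the function $\cI_p$ is continuous, negative at $u_0$, and positive near $1$ by Theorem~\ref{thm:end}. Hence it has a zero.
\end{proof}

The case $p=1$ of Theorem~\ref{thm:end}-(i) compares total mean curvature with mass. For Minkowski-type inequalities involving the area, see~\cite{HW}.

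\begin{corollary}
On an asymptotically flat static solution, for all $t$ close enough to $1$,
\[
\frac1{|\Sph^{n-1}|}\int_{\{u=t\}}\frac{\HH}{n-1}\,\rmd\sigma\;\geq\;\frac{2mt}{1-t^2},
\]
and equality holds for one such $t$ if and only if the solution is Schwarzschild.
\end{corollary}

\section{Conformal formulations of the problem}\label{sec:conf}

\subsection{Two conformal changes of metric.}
Following~\cite[Section 3]{AM}, set
\[
g=(1-u^2)^{\frac2{n-2}}g_0,\qquad\ffi=\log\frac{1+u}{1-u},\qquad W=|\na\ffi|_g=\frac{2\,|\D u|}{(1-u^2)^{\frac{n-1}{n-2}}},
\]
where $\na$ is the connection of $g$. Let $\ffi_0$ be the value of $\ffi$ on $\pa M$. The local computation made there turns~\eqref{eq:static} into
\begin{equation}\label{eq:cyl}
\Ric_g=\coth(\ffi)\,\na^2\ffi-\frac{d\ffi\otimes d\ffi}{n-2}+\frac{W^2}{n-2}\,g,\qquad\Delta_g\ffi=0 .
\end{equation}
Where $u>0$, we also use $\tilde g=u^{2/(n-2)}g_0$ and $\psi=-\log u$. The standard conformal formulas give
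\[
\Ric_{\tilde g}=\Ric-\frac{\D^2u}u-\frac{\Delta u}{(n-2)u}\,g_0+\frac{n-1}{n-2}\,d\psi\otimes d\psi,\qquad\Delta_{\tilde g}\psi=-u^{-\frac n{n-2}}\Delta u .
\]
Hence the first two equations in~\eqref{eq:static} are equivalent to
\begin{equation}\label{eq:tilde}
\Ric_{\tilde g}=\frac{n-1}{n-2}\,d\psi\otimes d\psi,\qquad\Delta_{\tilde g}\psi=0 .
\end{equation}

The next lemma takes the place of asymptotic flatness. Its proof follows~\cite{AFM}.

\begin{lemma}\label{lem:bound}
On every static solution, $W$ is bounded.
\end{lemma}

\begin{proof}
Fix $t_1\in(u_0,1)$. On $\{u\geq t_1\}$ the metric $\tilde g$ is uniformly equivalent to $g_0$ and has nonnegative Ricci curvature. Let $\varrho$ be the $\tilde g$-distance from the compact set $\{u=t_1\}$ in this region. By Laplacian comparison, $\varrho^{2-n}$ is subharmonic in the barrier sense where $\varrho>0$, and it tends to $0$ at infinity. The maximum principle gives $\psi\geq c\,\varrho^{2-n}$ on $\{\varrho\geq1\}$, for some $c>0$.

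By the Cheng--Yau estimate~\cite{CY}, a positive harmonic function on a relatively compact ball of radius $r$ with nonnegative Ricci curvature satisfies $|d\psi|\leq C_n\psi/r$ at the center. Therefore $|d\psi|_{\tilde g}\leq C\psi/\varrho\leq C\psi^{(n-1)/(n-2)}$ on $\{\varrho\geq1\}$. Since $\psi$ is comparable to $1-u^2$ there, $W$ is bounded outside a compact set.
\end{proof}

\subsection{The geometry of the level sets of $\ffi$.}
Let $\Sigma_s=\{\ffi=s\}$. At regular points we write $\nu=\na\ffi/W$, and we denote by $h$, $\hc$ and $H$ the second fundamental form of $\Sigma_s$ in the metric $g$, its trace-free part and its trace. The symbol $\na^\top$ stands for the tangential gradient. The tangential, mixed and normal components of $\na^2\ffi$ are
\begin{equation}\label{eq:hess}
Wh,\qquad\na^\top W,\qquad\pa_\nu W=-WH .
\end{equation}
We use throughout the notation
\[
\beta=p-1,\qquad\beta_n=p_n-1=\frac{n-2}{n-1}.
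\]
By~\eqref{eq:cyl} and~\eqref{eq:hess}, the tangential part of $\Ric_g(\nu,\cdot)$ is $\coth(s)\,dW$. So the traced Codazzi equation $\dive h-dH=\Ric_g(\nu,\cdot)$ becomes
\begin{equation}\label{eq:codazzi}
\dive_{\Sigma_s}\hc=d\big(\beta_nH+\coth(s)\,W\big).
\end{equation}
Define
\[
\Phi_p(s)=\int_{\Sigma_s}W^p\,\rmd\sigma_g,\qquad A_\beta(s)=\int_{\Sigma_s}W^\beta H\,\rmd\sigma_g .
\]
The two mean curvatures are related by $H=(1-u^2)^{-\frac1{n-2}}\big[\HH-2\frac{n-1}{n-2}\frac{u|\D u|}{1-u^2}\big]$. Thus, for $s=\log\frac{1+t}{1-t}$,
\begin{equation}\label{eq:dict}
U_p(t)=2^{-p}(2m)^{\beta/\beta_n}\,\Phi_p(s),\qquad A_\beta(s)=2^\beta(1-t^2)^{1-\beta/\beta_n}\,\cI_p(t),
\end{equation}
and~\eqref{eq:derU} is equivalent to $\Phi_p'=-\beta A_\beta$.

\begin{lemma}\label{lem:asym}
Let the solution be asymptotically flat, and scale it so that $2m=1$. For large $s$, the level set $\Sigma_s$ is a regular sphere. As $s\to+\infty$, its area tends to $|\Sph^{n-1}|$, and
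\[
W\to n-2,\qquad h\to0,\qquad\Ric_{\Sigma_s}-(n-2)g|_{\Sigma_s}\to0
\]
uniformly. Moreover, the $\Sigma_s$ have uniformly bounded geometry of every order, and the derivatives of $W$ and $h$ of each order are bounded independently of $s$.
\end{lemma}

\begin{proof}
By Definition~\ref{def:AF}, on pieces of unit length of the cylinder $(\R^n\setminus\{0\},|x|^{-2}\delta)$ going to infinity, $g$ converges in $\mathscr C^2$ to the cylindrical metric and $\ffi-(n-2)\log|x|$ converges in $\mathscr C^2$ to a constant. With the Gauss equation, this gives the limits. In $g$-harmonic coordinates on balls of fixed size, \eqref{eq:cyl} is an elliptic system, and Schauder estimates give uniform bounds on all derivatives of $g$ and $\na\ffi$.
\end{proof}

\section{Integral identities}\label{sec:int}

Let $Lf=\Delta_gf-\coth(\ffi)\langle\na f,\na\ffi\rangle=\sinh(\ffi)\dive(\na f/\sinh\ffi)$. As in~\cite{AM}, the Bochner formula and~\eqref{eq:cyl} give
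\begin{equation}\label{eq:bochner}
L(W^2)=2\,|\na^2\ffi|^2 .
\end{equation}
By~\eqref{eq:hess}, where $W>0$ we have
\[
|\na^2\ffi|^2=W^2\Big(|\hc|^2+\frac n{n-1}H^2\Big)+2|\na^\top W|^2,\qquad|\na W|^2=W^2H^2+|\na^\top W|^2 .
\]
It follows that, for every real $\beta$,
\begin{equation}\label{eq:div}
\dive\frac{W^{\beta-1}\na W}{\sinh\ffi}=\frac{W^\beta\cB_\beta}{\sinh\ffi},\qquad\cB_\beta:=|\hc|^2+\beta\,|\na^\top\log W|^2+(\beta-\beta_n)H^2 .
\end{equation}
In particular, $L(W^\beta)=\beta W^\beta\cB_\beta$ on $\{W>0\}$.

If $X$ is a smooth vector field vanishing near the critical set, the flux $\int_{\Sigma_s}\langle X,\nu\rangle$ is smooth in $s$, with derivative $\int_{\Sigma_s}W^{-1}\dive X$. The same holds near a regular value for any $X$ which is smooth near that level. Taking $X=W^\beta\na\ffi$ and the field in~\eqref{eq:div}, we obtain at regular values $s>0$
\begin{equation}\label{eq:ode}
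\Phi_p'=-\beta A_\beta,\qquad A_\beta'=\coth(s)A_\beta-Q_\beta,\qquad Q_\beta(s):=\int_{\Sigma_s}W^{\beta-1}\cB_\beta\,\rmd\sigma_g .
\end{equation}
To cross the singular values we use a cut-off, as in~\cite{AM2,AMO}.

\begin{proposition}\label{prop:int}
On every static solution, $\Phi_p$ is continuous for $p\geq1$. If $p\geq p_n$, then $L(W^\beta)$ is, in the sense of distributions in the interior of $M$, the nonnegative measure $\beta W^\beta\cB_\beta\,\rmd\mu_g$ carried by $\{W>0\}$. Moreover, $\Phi_p$ is of class $\mathscr C^1$, and for every $s\geq\ffi_0$ with $s>0$
\begin{equation}\label{eq:int}
-\frac{\Phi_p'(s)}{\sinh s}=\beta\int_{\{\ffi>s,\;W>0\}}\frac{W^\beta\cB_\beta}{\sinh\ffi}\,\rmd\mu_g .
\end{equation}
If $p\geq2$, then $\Phi_p'=-\beta A_\beta$ also at singular values.
\end{proposition}

\begin{proof}
The function $\Phi_1$ is constant, so let $\beta>0$. Near $\ffi_0$ all values are regular and $\Phi_p$ is smooth. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,+\infty)$. Set
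\[
f_\ep=\int_0^{W^\beta}\chi(y/\ep)\,\rmd y,\qquad G_\ep(s)=\int_{\Sigma_s}f_\ep W\,\rmd\sigma_g .
\]
The function $f_\ep$ is smooth and vanishes near the critical set. Using the fields $f_\ep\na\ffi$ and $\na f_\ep/\sinh\ffi$, we see that $G_\ep$ is smooth and
\begin{equation}\label{eq:Gep}
G_\ep'=-\beta\int_{\Sigma_s}\chi(W^\beta/\ep)\,W^\beta H\,\rmd\sigma_g,\qquad\Big(\frac{G_\ep'}{\sinh s}\Big)'=\int_{\Sigma_s}\frac{Lf_\ep}{W\sinh s}\,\rmd\sigma_g .
\end{equation}
Since $0\leq W^\beta-f_\ep\leq2\ep$, we have $0\leq\Phi_p-G_\ep\leq2\ep\Phi_1$. Hence $\Phi_p$ is continuous.

Now let $\beta\geq\beta_n$, so that $\cB_\beta\geq0$. Then
\[
Lf_\ep=\chi(W^\beta/\ep)\,\beta W^\beta\cB_\beta+\ep^{-1}\chi'(W^\beta/\ep)\,|\na W^\beta|^2\geq0 ,
\]
and therefore $\lambda=L(W^\beta)$ is a nonnegative Radon measure. If $y$ is a critical point, then $W\leq Cr$ on $B_{2r}(y)$. Testing with a cut-off function gives $\lambda(B_r(y))\leq Cr^{n-2+\beta}$, locally uniformly in $y$. As $\mathscr H^{n-2+\beta}(\Crit(u))=0$, the measure $\lambda$ does not charge the critical set. Hence it has the stated form.

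Letting $\ep\to0$ in the second identity in~\eqref{eq:Gep}, we find that the distribution $(\Phi_p'/\sinh s)'$ is the push-forward of $\lambda/\sinh\ffi$ under $\ffi$. This measure has no atoms, because level sets have zero volume. So $\Phi_p'/\sinh s$ is continuous and nondecreasing. Its limit at $+\infty$ is zero, because $0\leq\Phi_p\leq\Phi_1\sup W^\beta<+\infty$ by Lemma~\ref{lem:bound}. This proves~\eqref{eq:int}.

Finally, the $G_\ep$ are convex functions of $\cosh s$ and converge to a $\mathscr C^1$ function, so $G_\ep'\to\Phi_p'$ on $(\ffi_0,+\infty)$. If $\beta\geq1$, then $W^\beta|H|\leq W^{\beta-1}|\na^2\ffi|$ is bounded on each level set, and we can pass to the limit in the first identity in~\eqref{eq:Gep}.
\end{proof}

\section{Proof of the monotonicity statements}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}-(i)--(iii).}
By~\eqref{eq:dict} and Proposition~\ref{prop:int}, only rigidity and (iii) remain to be proved.

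Suppose that $\Phi_p'(s_0)=0$ for some $s_0>0$ and $p\geq p_n$. By~\eqref{eq:int}, $L(W^\beta)=0$ in $\{\ffi>s_0\}$ in the sense of distributions. The strong maximum principle gives $W>0$ there. Since $\cB_\beta=0$, we also have $\na^\top W=0$. A component of $\{\ffi>s_0\}$ is therefore a product of $(s_0,+\infty)$ with a connected level set, and on it $W^\beta=F(\ffi)$ with $F''=\coth(s)F'$. Thus $F=c_1+c_2\cosh s$, and $c_2=0$ by Lemma~\ref{lem:bound}.

By~\eqref{eq:bochner}, $\na^2\ffi$ vanishes on that component, and by analyticity it vanishes on $M$. So $W$ is a positive constant, and $(M,g)$ splits as $[\ffi_0,+\infty)\times\pa M$ with $g=W^{-2}d\ffi\otimes d\ffi+a^2\gamma$, where we set $a=(n-2)/W$. Equation~\eqref{eq:cyl} gives $\Ric_\gamma=(n-2)\gamma$, and the substitution $r=a(1-u^2)^{-1/(n-2)}$ yields~\eqref{eq:schw}.

Let now $u_0=0$. Near $\pa M$ we have $|\D u|^3\HH=-u\,\Ric(\D u,\D u)$. The boundary is totally geodesic and $g_0$ is scalar flat, so the Gauss equation gives $2\,\Ric(\D u,\D u)=-|\D u|^2{\rm R}^{\pa M}$ on $\pa M$. Dividing~\eqref{eq:derU} by $t$ and letting $t\to0$, we obtain $U_p'(0)=0$ and the formula for $U_p''(0)$. By~\eqref{eq:int}, the function $-\Phi_p'/\sinh s$ is nonnegative and nonincreasing. Its limit at $0$ is a positive multiple of $-U_p''(0)$. Hence $U_p''(0)\leq0$, and equality forces $\Phi_p'\equiv0$, which is the case treated above. \qed

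\subsection{Proof of Theorem~\ref{thm:end}-(i).}
Scale so that $2m=1$. By what we have just proved, $A_\beta(s)>0$ for $\beta\geq\beta_n$ at every regular value $s>0$. In particular $A_1(s)>0$. It remains to treat $\beta\in[0,\beta_n]$. Below, $s$ is large, and neither the constants nor the lower bound on $s$ depend on $\beta$. Integrals, averages (denoted by a bar) and $L^2$-norms $\|\cdot\|$ refer to $\Sigma_s$.

\smallskip
\emph{Step 1: an identity on each level set.} Put
\[
z=W-\overline W,\qquad Z=\beta_nH+\coth(s)W,\qquad X=\int(H-\overline H)\,z .
\]
Let $f$ solve $\Delta_{\Sigma_s}f=Z-\overline Z$ with zero average, and let $\mathring\na^2f$ be its trace-free Hessian on $\Sigma_s$. By~\eqref{eq:codazzi} and the Bochner formula on $\Sigma_s$,
\[
\int\langle\hc,\mathring\na^2f\rangle=\|Z-\overline Z\|^2,\qquad\|\mathring\na^2f\|^2=\beta_n\|Z-\overline Z\|^2-\int\Ric_{\Sigma_s}(\na f,\na f).
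\]
With $k=\hc-\beta_n^{-1}\mathring\na^2f$, this gives
\[
\|\hc\|^2=\|k\|^2+\beta_n^{-1}\|Z-\overline Z\|^2+\beta_n^{-2}\int\Ric_{\Sigma_s}(\na f,\na f).
\]
Set $E^2=\|z\|^2+\|\na f\|^2$. Expanding $\|Z-\overline Z\|^2$ and using Lemma~\ref{lem:asym}, we get
\begin{equation}\label{eq:DT}
\|\hc\|^2-\beta_n\|H-\overline H\|^2\geq\|k\|^2+\tfrac12E^2+2\coth(s)X .
\end{equation}

\emph{Step 2: the error terms.} By Lemma~\ref{lem:asym} and elliptic estimates, $E\to0$ as $s\to+\infty$, and the derivatives of $z$ and $\na f$ of each order are uniformly bounded. Put $\theta=E^{9/10}$. Sobolev embedding and interpolation between $L^2$ and a high Sobolev norm give $|z|+|\na^2f|\leq C\theta$. Since $\beta_n(H-\overline H)=\Delta_{\Sigma_s}f-\coth(s)z$, we obtain
\[
|H-\overline H|\leq C\theta,\qquad|X|\leq C\theta^2,\qquad\|\hc\|^2\leq2\|k\|^2+C\theta^2 .
\]
The point of this choice is that $\theta^3=o(E^2)$. Expanding $W^b$ around $\overline W$, we find, uniformly in $b\in[0,1]$,
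\begin{equation}\label{eq:mean}
\frac{A_b}{\int W^b}=\overline H+\frac{b\,X}{\overline W\,|\Sigma_s|}+O(\theta^3).
\end{equation}
Suppose that $A_\beta(s)\leq0$. Subtract~\eqref{eq:mean} with $b=\beta$ from~\eqref{eq:mean} with $b=1$. Since $A_1>0$ and $1-\beta\geq1/(n-1)$, we get $X\geq-C\theta^3$. Formula~\eqref{eq:mean} also gives $\overline H{}^2\leq CA_\beta^2+C\theta^4$. As $\cB_\beta\geq|\hc|^2-\beta_nH^2$ and $(W/\overline W)^{\beta-1}=1+O(\theta)$, inequality~\eqref{eq:DT} yields
\begin{align*}
\overline W{}^{1-\beta}Q_\beta&\geq\|\hc\|^2-\beta_n\|H-\overline H\|^2-C\overline H{}^2-C\theta\big(\|k\|^2+\theta^2\big)\\
&\geq(1-C\theta)\|k\|^2+\tfrac12E^2-CA_\beta^2-C\theta^3\;\geq\;\tfrac14E^2-CA_\beta^2 .
\end{align*}

\emph{Step 3: conclusion.} By Lemma~\ref{lem:asym}, $A_\beta(s)\to0$ uniformly in $\beta$. So by~\eqref{eq:ode} there are $\bar s$ and $c>0$ such that, for $s>\bar s$,
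\[
A_\beta(s)\leq0\quad\Longrightarrow\quad A_\beta'(s)\leq\tfrac12A_\beta(s)-cE(s)^2 .
\]
If $A_\beta$ were negative at some $s>\bar s$, it would decrease from there on and could not tend to $0$. Hence $A_\beta\geq0$ on $(\bar s,+\infty)$. If $A_\beta(s)=0$ at a point of this interval, then $A_\beta'(s)=0$, so $E(s)=0$ and $W$ is constant on $\Sigma_s$. But then $A_1(s)=W^{1-\beta}A_\beta(s)=0$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:end}-(ii).}
The level sets in question are regular, hence spheres. For $n=3$, equation~\eqref{eq:cyl} gives ${\rm R}_g=2W^2$ and $\Ric_g(\nu,\nu)=-\coth(s)WH$. By the Gauss equation and the Gauss--Bonnet Theorem,
\[
\int_{\Sigma_s}\Big(|\hc|^2-\frac{H^2}2\Big)\rmd\sigma_g=2\big(\Phi_2(s)-4\pi\big)+2\coth(s)A_1(s).
\]
The right hand side is positive, because $A_1>0$ and $\Phi_2$ decreases to $4\pi$. The hypothesis on $\Lambda$ gives $(1-2\beta)\max W^{\beta-1}\leq\min W^{\beta-1}$ on $\Sigma_s$. Therefore
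\[
Q_\beta\geq\big(\min W^{\beta-1}\big)\int_{\Sigma_s}\Big(|\hc|^2-\frac{H^2}2\Big)\rmd\sigma_g>0 .
\]
By~\eqref{eq:ode}, the function $A_\beta/\sinh s$ is strictly decreasing. It tends to $0$, so it is positive. \qed

\section{Failure of monotonicity below the threshold}\label{sec:ex}

\subsection{Flat models.}
Let $\Gamma\subset O(n)$ be the group of diagonal matrices with entries $\gamma_i=\pm1$.

\begin{definition}
A \emph{flat model} is a connected $n$-manifold $N$ with smooth, compact, nonempty boundary, together with an action of $\Gamma$ and an equivariant immersion $x:N\to\R^n$, such that
\begin{itemize}
\item[(a)] $x$ maps the complement of a compact set diffeomorphically onto the complement of a ball;
\item[(b)] $\Gamma$ acts trivially on $H^1(N,\pa N;\R)$.
\end{itemize}
\end{definition}

We give $N$ the flat metric $\delta$ pulled back by $x$, and we write tensors in the global parallel frame $\pa/\pa x_i$. Let $v$ be the harmonic function equal to $1$ on $\pa N$ and tending to $0$ at infinity. Set
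\[
J_\beta(N)=\int_{\pa N}|\D v|^\beta\,\HH\,\rmd\sigma,
\]
where $\HH$ is computed with respect to the normal pointing into $N$.

\begin{proposition}\label{prop:flat}
For every $b\in(0,\beta_n)$ there is a flat model $N$ with connected boundary such that $J_\beta(N)<0$ for all $\beta\in[0,b]$. If $n\geq4$, it can be chosen diffeomorphic to $\R^n$ minus an open ball, with $v$ free of critical points.
\end{proposition}

\begin{proof}
We work with $w=1-v$, and use two elementary facts. First, $w$ increases when $N$ is enlarged, by the maximum principle. Second, if $\pa N$ has bounded geometry at scale $\ell$ near a point, then $|\D w|\leq C/\ell$ at that point, by a barrier argument and $0\leq w\leq1$. All constants below are uniform in $\beta\in[0,b]$.

\smallskip
\emph{Step 1: the cavity.} Write $x=(x',x_n)$. Let $\mathcal E=\{|x|\geq1\}$ and $\mathcal C_R=\{1\leq|x|\leq R\}$, with $R\geq3$. Let $\mathcal T$ be the solid cylinder $\{|x'|\leq1/10,\ |x|\leq1\}$, slightly flared at its ends so that $\mathcal E\cup\mathcal T$ is a smooth domain invariant under $O(n-1)\times O(1)$. It meets the unit sphere in two small caps centered at $\pm e_n$.

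Take two copies $\mathcal T_\pm$ of $\mathcal T$. Glue $\mathcal T_\pm$ to $\mathcal E$ along the cap at $\pm e_n$, and to the inner boundary of a copy of $\mathcal C_R$ along the cap at $\mp e_n$. If $n=3$, we use the same copy of $\mathcal C_R$ for both necks. If $n\geq4$, we use two different copies $\mathcal C_R^\pm$. The result is a smooth manifold $N_R$, immersed in $\R^n$ by the inclusions of its pieces. The group $O(n-1)\times O(1)$ acts on it, and the reflection in $x_n$ exchanges the labels $\pm$. The boundary of $N_R$ consists of a connected part which does not depend on $R$, and of one or two outer spheres $S_R$.

Let $w_R$ be the function $w$ of $N_R$. On the sphere $\{|x|=2\}$ of a cavity we have $w_R\geq w_3\geq c_1>0$. By the maximum principle,
\[
w_R\geq c_1\,\frac{|x|^{2-n}-R^{2-n}}{2^{2-n}-R^{2-n}}\qquad\text{in }\mathcal C_R\cap\{|x|\geq2\}.
\]
Therefore
\begin{equation}\label{eq:outer}
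|\D w_R|\geq c_2R^{1-n}\quad\text{and}\quad\HH=-\frac{n-1}R\qquad\text{on }S_R,
\end{equation}
with $c_2>0$ independent of $R$. On the rest of the boundary $|\D w_R|\leq C$. Hence
\begin{equation}\label{eq:J}
J_\beta(N_R)\leq C-c\,R^{\,n-2-b(n-1)},
\end{equation}
and the right hand side tends to $-\infty$, because $b<\beta_n$. It remains to adjust the topology.

\smallskip
\emph{Step 2: the case $n=3$.} Let $e=(1,1,1)/\sqrt3$. Fix a smooth immersed loop which leaves the origin in the direction $-e$, returns to it in the direction $e$, and is straight near its endpoints. Consider the curve which runs straight from $e\in\pa\mathcal E$ to $-(R+1)e$, follows a translate of the loop, and then runs straight to $-Re\in S_R$. It leaves $N_R$ orthogonally at its first endpoint and enters $N_R$ orthogonally at the last one. Its curvature is bounded independently of $R$.

Attach to $N_R$, along its two ends only, an immersed solid tube of small radius around this curve, flared at the ends. Attach also its seven images under $\Gamma$. The radius is independent of $R$, and so small that $\HH<0$ on the lateral boundary away from the flares. The resulting manifold $N$ has connected boundary.

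Since $w\geq w_R$, the bounds~\eqref{eq:outer} hold for $w$ on the part of $S_R$ which is still in the boundary, and this is at least half of $S_R$. The lateral boundaries of the tubes contribute negatively to $J_\beta(N)$. The remaining part of $\pa N$ has area and geometry bounded independently of $R$. So~\eqref{eq:J} holds for $N$ with other constants, and we take $R$ large.

The manifold $N$ is homotopy equivalent to a wedge of two $2$-spheres and some circles, and $H_2(N;\R)$ is generated by the spheres $\{|x|=2\}$ in $\mathcal E$ and in $\mathcal C_R$. By Lefschetz duality, their dual classes span $H^1(N,\pa N;\R)$. The group $\Gamma$ preserves both spheres and their coorientations, so (b) holds.

\smallskip
\emph{Step 3: the case $n\geq4$.} Fix $R$ such that the right hand side of~\eqref{eq:J} is negative. Remove from $\mathcal C_R^\pm$ the $\rho$-neighborhood of the segment from $\pm e_n$ to $\pm Re_n$, which lies opposite to the neck. Round off the corners at scale $\rho$ by removing more material, keeping the symmetries. Call the result $N^\rho$, and let $w^\rho$ be its function $w$.

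The new part of the boundary lies in $\{|x'|\leq2\rho\}$, has area $O(\rho^{n-2})$, and has bounded geometry at scale $\rho$. Its contribution to $J_\beta(N^\rho)$ is thus $O(\rho^{n-3-b})$, which tends to $0$ with $\rho$, since $n\geq4$ and $b<1$. The function $\min\{1,(2\rho/|x'|)^{n-3}\}$ is superharmonic, so
\[
0\leq w_R-w^\rho\leq(2\rho/|x'|)^{n-3}\qquad\text{in }N^\rho .
\]
On the old part of the boundary we therefore have $|\D w^\rho|\leq|\D w_R|$. By boundary Schauder estimates, $|\D w^\rho|\to|\D w_R|$ at the points with $x'\neq0$. By dominated convergence, $J_\beta(N^\rho)\to J_\beta(N_R)$ uniformly in $\beta\in[0,b]$. We take $N=N^\rho$ with $\rho$ small.

Each drilled cavity is a ball, so $N$ is the boundary connected sum of $\mathcal E$ with two balls. Hence $N$ is diffeomorphic to $\mathcal E$, and $H^1(N,\pa N;\R)=0$.

\smallskip
\emph{Step 4: absence of critical points for $n\geq4$.} We use a classical planar argument, see~\cite{Ale}. The section $\Pi=\{x_2=\dots=x_{n-1}=0\}\subset N$ is homeomorphic to a plane minus an open disc, and it meets every orbit of $O(n-1)$. Since $v$ is invariant and harmonic, $v|_\Pi$ has no interior local extrema. Let $c\in(0,1)$. Then each component of $\Pi\cap\{v>c\}$ contains the circle $\pa\Pi$, and each component of $\Pi\cap\{v<c\}$ contains the end of $\Pi$. So both sets are connected.

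There are no critical points on $\pa N$, by the Hopf Lemma. Suppose that $y\in\Pi$ is an interior critical point, and let $c=v(y)$. The first nonzero Taylor term of $v-c$ at $y$ is a harmonic polynomial of degree $j\geq2$. If $x'(y)\neq0$, it depends only on the two variables of $\Pi$. If $x'(y)=0$, it is a zonal harmonic. In both cases it changes sign $2j$ times around $y$ in $\Pi$. So there are four short segments issuing from $y$ on which $v-c$ has alternating signs. Joining the two positive ones inside $\Pi\cap\{v>c\}$, we obtain a Jordan curve through $y$ which separates the two negative ones. This contradicts the connectedness of $\Pi\cap\{v<c\}$.
\end{proof}

\subsection{From flat models to static solutions.}
Fix $\alpha\in(0,1)$ and $\tau=(2n-3)/4$, so that $\tau<n-2<2\tau<n-1$. Let $\mathscr C^{k,\alpha}_{-\tau}$ be the usual weighted H\"older spaces on $N$, whose elements decay like $|x|^{-\tau}$. We use two standard facts, which follow from Schauder estimates and the Newtonian potential on the end; compare~\cite{Bar}.
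\begin{itemize}
\item[(F1)] The map $f\mapsto(\Delta f,f|_{\pa N})$ is an isomorphism from $\mathscr C^{2,\alpha}_{-\tau}$ onto $\mathscr C^{0,\alpha}_{-\tau-2}\times\mathscr C^{2,\alpha}(\pa N)$.
\item[(F2)] If $f\in\mathscr C^{2,\alpha}_{-\tau}$ and $\Delta f\in\mathscr C^{0,\alpha}_{-2\tau-2}$, then $f=a|x|^{2-n}+O_2(|x|^{-2\tau})$ on the end, where $a$ and the remainder are controlled linearly by these two norms.
\end{itemize}

\begin{proposition}\label{prop:pert}
Let $N$ be a flat model. For every small $\ep>0$ there is an asymptotically flat solution $(g_\ep,u_\ep)$ of~\eqref{eq:static} on $N$, with $u_\ep=e^{-\ep}$ on $\pa N$, which is smooth in the interior and $\mathscr C^{2,\alpha}$ up to the boundary. As $\ep\to0$,
\[
g_\ep\to\delta\quad\text{and}\quad\frac{1-u_\ep}\ep\to v\qquad\text{in }\mathscr C^2_{loc}(N).
\]
If $v$ has no critical points, then neither has $u_\ep$ for small $\ep$.
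\end{proposition}

\begin{proof}
We solve~\eqref{eq:tilde} with $\tilde g=\delta+\eta$, where $\eta\in\mathscr C^{2,\alpha}_{-\tau}$ is a small $\Gamma$-invariant symmetric tensor. By (F1), there is a unique $\tilde g$-harmonic function $v_\eta\in\mathscr C^{2,\alpha}_{-\tau}$ equal to $1$ on $\pa N$, and it depends smoothly on $\eta$. Let $V$ be the vector field with components $V^k=-\Delta_{\tilde g}x_k$. It is defined on all of $N$, and
\[
\Ric_{\tilde g}-\tfrac12\mathcal L_V\tilde g=-\tfrac12\,\tilde g^{ab}\pa_a\pa_b\eta+\text{terms quadratic in }\pa\eta .
\]
For $\kappa\in\R$, consider
\[
\mathcal F(\eta,\kappa)=\Big(\Ric_{\tilde g}-\tfrac12\mathcal L_V\tilde g-\kappa\,dv_\eta\otimes dv_\eta\,,\ V|_{\pa N}\Big).
\]
This is a smooth map into the $\Gamma$-invariant part of $\mathscr C^{0,\alpha}_{-\tau-2}\times\mathscr C^{1,\alpha}(\pa N)$, and $\mathcal F(0,0)=0$. Its differential in $\eta$ at the origin is
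\[
\eta\longmapsto\big(-\tfrac12\Delta\eta,\ \dive k|_{\pa N}\big),\qquad k=\eta-\tfrac12(\tr\eta)\,\delta .
\]
The algebraic map $\eta\mapsto k$ is invertible for $n\geq3$ and commutes with $\Delta$. By (F1) we can prescribe $\Delta k$. By Lemma~\ref{lem:onto} we can then prescribe $\dive k|_{\pa N}$, by adding a harmonic tensor. So the differential is onto.

By Graves' theorem~\cite{Gra}, a $\mathscr C^1$ map between Banach spaces whose differential at a point is onto is open at that point. We apply it to $(\eta,\kappa)\mapsto(\mathcal F(\eta,\kappa),\kappa)$. For small $\kappa$ we obtain $\eta=\eta_\kappa$ with $\mathcal F(\eta_\kappa,\kappa)=0$, and $\|\eta_\kappa\|\to0$ as $\kappa\to0$. By elliptic regularity, $\eta$ and $v_\eta$ are smooth in the interior.

We claim that $V=0$. The operator $\dive_{\tilde g}-\frac12d\tr_{\tilde g}$ annihilates $\Ric_{\tilde g}$, and it annihilates $dv_\eta\otimes dv_\eta$ because $v_\eta$ is harmonic. Hence $\Delta_{\tilde g}V+\Ric_{\tilde g}(V)=0$. Moreover $V\in\mathscr C^{1,\alpha}_{-\tau-1}$ and $V=0$ on $\pa N$. We integrate by parts, noting that the boundary term at infinity is $O(|x|^{n-4-2\tau})$, and we use the Hardy inequality on $N$. In the metric $\tilde g$, this gives
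\[
\int_N|\na V|^2=\int_N\Ric_{\tilde g}(V,V)\leq C\|\eta\|\int_N\frac{|V|^2}{1+|x|^2}\leq C'\|\eta\|\int_N|\na V|^2 .
\]
For small $\kappa$ the claim follows.

Now take $\kappa=\frac{n-1}{n-2}\ep^2$ and $\psi=\ep v_\eta$. Then~\eqref{eq:tilde} holds, so
\[
u_\ep=e^{-\ep v_\eta},\qquad g_\ep=u_\ep^{-2/(n-2)}(\delta+\eta)
\]
solve~\eqref{eq:static}, and they converge as stated. We have $g_\ep-\delta=O_2(|x|^{-\tau})$ with $\tau>(n-2)/2$. The Euclidean Laplacian of $v_\eta-v$ has norm $O(\|\eta\|)$ in $\mathscr C^{0,\alpha}_{-2\tau-2}$. By (F2),
\[
v_\eta=a_\eta|x|^{2-n}+O_2(|x|^{-2\tau})
\]
uniformly in $\ep$, where $a_\eta$ converges to the corresponding coefficient of $v$, which is positive. This proves asymptotic flatness. It also shows that $u_\ep$ has no critical points outside a fixed compact set, and with the local convergence this gives the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}-(iv).}
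Let $N$ be given by Proposition~\ref{prop:flat} with $b=q-1$, and let $(g_\ep,u_\ep)$ be given by Proposition~\ref{prop:pert}. Computing in the metric $g_\ep$, we have
\[
\ep^{-\beta}\int_{\pa N}|\D u_\ep|^\beta\,\HH\,\rmd\sigma\longrightarrow J_\beta(N)\qquad\text{as }\ep\to0,
\]
uniformly in $\beta\in[0,b]$. As $J_\beta(N)$ is continuous in $\beta$, we can fix $\ep$ such that all these integrals are negative. They remain negative on the level set $\{u_\ep=u_0\}$ if $u_0$ is slightly larger than $e^{-\ep}$.

The manifold $M=\{u_\ep\geq u_0\}$ is diffeomorphic to $N$, and on it $(g_\ep,u_\ep)$ is an asymptotically flat static solution, smooth up to the boundary, which satisfies~\eqref{eq:neg}. For $p\in(1,q]$ we get $\cI_p(u_0)<0$, so $U_p'(u_0)>0$ and the solution is not Schwarzschild. By Theorem~\ref{thm:end}-(i), $U_p$ is strictly decreasing near $1$. The additional properties for $n\geq4$ follow from the two propositions. \qed

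\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\section*{Appendix}

We prove the linear statement used in Proposition~\ref{prop:pert}. On a flat model $N$, let $P$ denote the decaying harmonic extension of boundary data, taken componentwise, and let $\nu$ be the unit normal pointing into $N$.

\begin{lemma}\label{lem:onto}
The operator $B\zeta=\dive(P\zeta)|_{\pa N}$ maps the $\Gamma$-invariant elements of $\mathscr C^{2,\alpha}(\pa N;{\rm Sym}^2\R^n)$ onto the $\Gamma$-invariant elements of $\mathscr C^{1,\alpha}(\pa N;\R^n)$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the adjoint.} The Dirichlet-to-Neumann map $\pa_\nu P$ is a classical pseudodifferential operator with principal symbol $-|\xi|$, see~\cite[Chapter 7]{Tay}. So $B$ is a pseudodifferential operator of order one, with principal symbol $\zeta\mapsto\zeta(\,\cdot\,,i\xi-|\xi|\nu)$. This symbol is onto for $\xi\neq0$, since a nonzero vector can be sent to any vector by a complex symmetric matrix.

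Hence $BB^*$ is elliptic and self-adjoint, and it commutes with $\Gamma$. It maps $\mathscr C^{3,\alpha}$ onto the orthogonal complement in $\mathscr C^{1,\alpha}$ of $\ker B^*$, which is a finite dimensional space of smooth fields. It is therefore enough to show that a smooth $\Gamma$-invariant field $X$ on $\pa N$ with $B^*X=0$ vanishes.

\smallskip
\emph{Step 2: a compatible strain.} Enlarge $N$ to an open manifold $\hat N$ by adding a thin outer collar, to which $x$ and the action of $\Gamma$ extend. Let $T$ be the harmonic extension $P$ of $\frac12(X\otimes\nu+\nu\otimes X)$ on $N$, and let $T=0$ on $\hat N\setminus N$. For a compactly supported smooth symmetric tensor $\zeta$ on $\hat N$, the tensor $\zeta-P\zeta$ vanishes on $\pa N$. Green's formula and $B^*X=0$ give
\[
\int_N\langle T,\Delta\zeta\rangle=-\int_{\pa N}\langle X,\dive(\zeta-P\zeta)\rangle=-\int_{\pa N}\langle X,\dive\zeta\rangle .
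\]
Write $(\Def Y)_{ij}=\frac12(\pa_iY_j+\pa_jY_i)$, and let $\sigma$ be the area measure of $\pa N$. We have shown that
\begin{equation}\label{eq:strain}
\Delta T=\Def(X\sigma)\qquad\text{in the sense of distributions on }\hat N .
\end{equation}
The Saint-Venant operator
\[
\mathcal R(T)_{ijkl}=\pa_j\pa_lT_{ik}+\pa_i\pa_kT_{jl}-\pa_i\pa_lT_{jk}-\pa_j\pa_kT_{il}
\]
commutes with $\Delta$ and annihilates the image of $\Def$. So $\mathcal R(T)$ is harmonic on $\hat N$. It vanishes on the collar, and hence everywhere, by analyticity.

\smallskip
\emph{Step 3: integration of the strain.} Let $\omega$ be a closed $1$-form on $\hat N$ with distributional coefficients, vanishing on the collar. It defines a class in $H^1(\hat N,\hat N\setminus N;\R)\cong H^1(N,\pa N;\R)$. If $\gamma^*\omega=-\omega$ for some $\gamma\in\Gamma$, this class is zero by condition (b). In that case $\omega$ has a unique primitive which vanishes on the collar, and the primitive has the same symmetries as $\omega$.

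Since $\mathcal R(T)=0$, the forms $\omega_{ij}=(\pa_jT_{ik}-\pa_iT_{jk})\,dx_k$ are closed. They satisfy $\omega_{ij}=-\omega_{ji}$ and $\gamma^*\omega_{ij}=\gamma_i\gamma_j\omega_{ij}$. So $\omega_{ij}=d\Omega_{ij}$, where $\Omega$ is antisymmetric and vanishes on the collar. A direct computation shows that the forms $\vartheta_i=(T_{ik}+\Omega_{ik})\,dx_k$ are closed, and $\gamma^*\vartheta_i=\gamma_i\vartheta_i$. So $\vartheta_i=dY_i$, where $Y$ is a $\Gamma$-invariant field which vanishes on the collar and satisfies $\Def Y=T$.

\smallskip
\emph{Step 4: conclusion.} By~\eqref{eq:strain}, $\Delta Y-X\sigma$ is a Killing field on $\hat N$. It vanishes on the collar, so $\Delta Y=X\sigma$. Locally, $Y$ is thus a single layer potential plus a harmonic field. In particular, $Y$ is continuous, harmonic in the interior of $N$, and zero on $\pa N$.

On the end we have $T=O(|x|^{2-n})$ and $d\Omega=O(|x|^{1-n})$. So each $\Omega_{ij}$ has a limit at infinity, and the limit is zero because $\Omega_{ij}$ is odd under a reflection. Hence $dY\to0$ and $Y=o(|x|)$. Being harmonic, each $Y_i$ then has a limit at infinity, which is again zero by oddness. The maximum principle gives $Y\equiv0$, and therefore $X=0$.
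\end{proof}

\end{document}
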